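\documentclass[10pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\OC}{\mathcal{O}\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\oK}{\overline{K}}
\newcommand{\hOm}{\widehat{\Omega}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\et}{\textup{\'et}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
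\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\title[Hodge-Tate Filtration and Descent]{Hodge-Tate Filtration and Descent for Proper Varieties over Arbitrary $p$-adic Valuation Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be any complete valuation field of height one over $\Q_p$, with completed algebraic closure $C$. For every proper rigid space over $K$ and in every degree, we determine the Galois action on the $p$-adic \'etale cohomology tensored with $C$ in terms of a Kodaira-Spencer field. The Hodge-Tate filtration splits equivariantly exactly when this field vanishes. For algebraic varieties we show that this happens exactly when the cohomology potentially descends to the field of constants of $K$. If $K$ is discretely valued, that field has perfect residue field, and we obtain a converse to the theorems of Tate and Faltings.
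\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}\label{ss:intro}
Let $K$ be an extension of $\Q_p$ which is complete for a valuation of height one extending the $p$-adic one. We assume nothing on its value group or on its residue field $k$. Write $C$ for the completion of an algebraic closure $\oK$, and $G=G_K=\Gal(\oK/K)$. Let $X$ be a proper rigid space over $K$, let $n\geq 0$, and put $V=H^n_{\et}(X_C,\Q_p)$. The space $V\otimes_{\Q_p}C$ carries the increasing, $G$-stable \emph{Hodge-Tate filtration}, with graded pieces
\begin{equation}\label{eq:gr}
\Fil_j/\Fil_{j-1}=H_j\otimes_KC(-j),\qquad 0\leq j\leq n.
\end{equation}
If $X$ is smooth, then $H_j=H^{n-j}(X,\Omega^j_{X/K})$ (\cite{Sch13b}, \cite[13.3]{BMS}). In general $H_j$ is the corresponding group of a simplicial resolution (\cite{Guo}, cf. \ref{ss:res}).

When $K$ is discretely valued and $k$ is perfect, the filtration has a $G$-equivariant splitting. This is the Hodge-Tate decomposition \cite{Tat,Fon,Fal,Tsu,Sch13a,Guo}. Hyodo \cite{Hyo86} found that it can fail when $k$ is imperfect. For an abelian variety over a discretely valued field and $n=1$, He \cite[1.3, 1.4]{He21} constructed the filtration by Fontaine's method. He expressed its extension class, and hence the condition for splitting, through an injection $\rho$ of $H^0(X,\Omega^1_{X/K})$ into $(V\otimes E)^G$, where $E$ is the Faltings extension of $\cO_K$.

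In this paper we determine the filtered representation $V\otimes C$ for all $K$, $X$ and $n$, and we give the geometric meaning of its splitting.

\subsection{}
Let $\df:K\to\hOm_K$ be the universal bounded derivation into a Banach $K$-space, and let $\Omega_K\subseteq\hOm_K$ be the $K$-span of its image. We put
\[
K^\nabla=\Ker(\df),\qquad \Delta_K=\Ker(G_K\to G_{K^\nabla}).
\]
If $K$ is discretely valued, $K^\nabla$ is its largest complete subfield with perfect residue field (cf. \ref{ss:discrete}). In section \ref{sec:coh} we construct an injective $K$-linear map
\[
\delta:\Omega_K\longrightarrow H^1(G,C(1))
\]
which sends $\dlog b$ to the Kummer class of $b$. In section \ref{sec:KS} we define the \emph{Kodaira-Spencer field} $\theta=(\theta_j:H_j\to H_{j-1}\otimes_K\Omega_K)_j$ of $X$. Let $\mathfrak a$ be the smallest subspace of $\bigoplus_j\Hom_K(H_j,H_{j-1})$ with $\theta\in\mathfrak a\otimes\Omega_K$. Its elements are nilpotent and commute with each other.

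Our first result describes the Galois action (cf. \ref{ss:proofA}).

\begin{thm}\label{thm:A}
Let $X$ be a proper rigid space over $K$, and let $c:G\to\mathfrak a\otimes_KC(1)$ be a continuous cocycle representing $(1\otimes\delta)(\theta)$. There is an isomorphism of filtered $C$-vector spaces
\[
\Phi:\bigoplus\nolimits_{j}H_j\otimes_KC(-j)\xrightarrow{\ \sim\ }V\otimes_{\Q_p}C
\]
which induces \eqref{eq:gr} and satisfies
\begin{equation}\label{eq:action}
\sigma(\Phi(w))=\Phi\bigl(\exp(c(\sigma))\,\sigma(w)\bigr),\qquad\forall\sigma\in G.
\end{equation}
The filtered $C$-representation $V\otimes C$ and the graded pair $(\bigoplus_jH_j,\theta)$ determine each other up to isomorphism.
\end{thm}

The second result says when there is a Hodge-Tate decomposition (cf. \ref{ss:proofB}).

\begin{thm}\label{thm:B}
For a proper rigid space $X$ over $K$, consider the following conditions:
\begin{enumerate}[\rm (a)]
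\item The Hodge-Tate filtration of $V\otimes C$ has a $G$-equivariant splitting.
\item The $C$-representation $V\otimes C$ is semisimple.
\item $\theta=0$.
\item The group $\Delta_K$ acts on $V$ through a finite quotient.
\end{enumerate}
Then {\rm (a)}, {\rm (b)} and {\rm (c)} are equivalent, and they follow from {\rm (d)}. If $X$ is a proper $K$-scheme, all four are equivalent to each other and to:
\begin{enumerate}
\item[\rm (e)] There are a finite extension $K'/K$ and a proper scheme $X_0$ over $K'^\nabla$ such that, for every prime $\ell$, the $G_{K'}$-modules $H^n_{\et}(X_{\oK},\Z_\ell)$ and $H^n_{\et}(X_{0,\oK},\Z_\ell)$ are isomorphic.
\end{enumerate}
One can take $X_0$ smooth, or projective, if $X$ is.
\end{thm}

So over a discretely valued field, the cohomology of a proper variety has a Hodge-Tate decomposition only if it potentially comes from the perfect residue field case. For abelian varieties, the variety itself descends (cf. \ref{ss:proofC}).

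\begin{cor}\label{cor:C}
Let $X$ be an abelian variety over $K$ and $n=1$. The Hodge-Tate filtration splits equivariantly if and only if $X_{\oK}$ is defined over the algebraic closure of $K^\nabla$. In particular, all proper rigid spaces over $K$ have Hodge-Tate decompositions if and only if $K=K^\nabla$.
\end{cor}

Finally, He's description by the Faltings extension extends to all $X$ and $n$ (cf. \ref{ss:proofD}).

\begin{thm}\label{thm:D}
Assume that $K$ is discretely valued, and let
\[
0\longrightarrow C(1)\xrightarrow{\ \iota\ }E=V_p(\Omega^1_{\cO_{\oK}/\cO_K})\xrightarrow{\ \nu\ }C\widehat\otimes_K\hOm_K\longrightarrow0
\]
be the Faltings extension of \cite[4.4]{He21}. For any proper rigid space $X$ over $K$ and $0\leq j\leq n$, there is a unique $K$-linear isomorphism
\[
\rho_j:H_j\xrightarrow{\ \sim\ }(V\otimes_{\Q_p}\Sym^j_CE)^G
\]
such that, for every $C$-linear retraction $\pi$ of $\iota$ and every $h\in H_j$, the element $(1\otimes\Sym^j\pi)\rho_j(h)$ lies in $\Fil_j(j)$ and lifts $h$. Thus every such $\pi$ induces a $C$-linear splitting of the filtration. Moreover, $-(1\otimes\nu)\rho_1=\theta_1$.
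\end{thm}

\begin{rem}
Consider a smooth proper family over a smooth base $S$, the ground field being discretely valued with perfect residue field. In that setting the link between the Hodge-Tate filtration and the Kodaira-Spencer map is known; see \cite{Hyo89,Sch13a,CS,LZ,AG}. Gerth \cite[\S2]{Ger} notes that the filtration then splits over $S$ if and only if the Higgs field vanishes. We deduce \eqref{eq:action} from Scholze's relative comparison theorem, after spreading out by the method of Conrad and Gabber.

At a $K$-point of $S$, however, the differentials of $S$ may become dependent or vanish, and one has to know exactly which of them Galois cohomology detects. This is the injectivity of $\delta$. It is due to Hyodo \cite{Hyo86} for discretely valued fields, and to He \cite{He25} for the fields that he calls arithmetic or geometric. We give a short direct proof for all $K$, which also yields (d)$\Rightarrow$(c).

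The descent (c)$\Rightarrow$(e) uses the algebraicity of period maps \cite{BBT}. The idea of reading fields of definition from the Kodaira-Spencer classes of derivations is Buium's \cite{Bui}. We do not know whether (c) implies (d) for non-algebraic $X$.

For abelian varieties over discretely valued fields, our filtration is that of \cite{He21} up to a Tate twist, since in both cases $\Fil_0$ is spanned by the $G$-invariants. We do not compare the two identifications of the graded pieces.
\end{rem}

\section{Notation}

\subsection{}\label{ss:ax}
Galois cohomology is continuous cohomology. For $b\in K^\times$, a compatible system of $p$-power roots of $b$ gives a Kummer cocycle $c_b:G\to\Z_p(1)$. We write $\kappa(b)$ for its class in $H^1(G,C(1))$. We use Ax's theorem \cite{Ax} in the following form. We have $C^G=K$, and there is a constant $\lambda\geq1$ such that any $y\in C$ with $\sup_\sigma|\sigma y-y|\leq\epsilon$ satisfies $|y-a|\leq\lambda\epsilon$ for some $a\in K$.

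Conventions on total complexes affect \eqref{eq:gr} and $\theta_j$ by signs depending only on $(n,j)$. Multiplying \eqref{eq:gr} by signs $s_j$ replaces $\theta_j$ by $s_js_{j-1}\theta_j$ in our statements, so we absorb all these signs into \eqref{eq:gr}.

\subsection{}\label{ss:const}
The space $\hOm_K$ is the separated completion of $\Omega^1_{K/\Q}$ for the seminorm defined by the lattice $\cO_K\cdot\df\cO_K$. Let $K'/K$ be finite. A bounded derivation from $K$ to a Banach $K'$-space extends uniquely to $K'$, and the extension is bounded. Hence $\hOm_{K'}=K'\otimes_K\hOm_K$.

Differentiating minimal polynomials shows that the kernel of $\df:\oK\to\oK\otimes_K\hOm_K$ is the algebraic closure $\overline{K^\nabla}$ of $K^\nabla$. In particular $K^\nabla$ is a closed subfield which is algebraically closed in $K$, and $\Delta_{K'}=\Delta_K\cap G_{K'}$.

\subsection{}\label{ss:discrete}
Suppose that $K$ is discretely valued. Then $\hOm_K=K\otimes_{\cO_K}(\Omega^1_{\cO_K/\Z_p})^\wedge$, and $K^\nabla$ is the algebraic closure in $K$ of $W(k_\infty)[1/p]$, where $k_\infty=\bigcap_mk^{p^m}$ (\cite[\S1]{Ohk}).

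We recall the reason. By \ref{ss:const} we may assume that $\cO_K$ is a Cohen ring. Let $(u_i)$ lift a $p$-basis of $k$, let $\varphi$ be the Frobenius lift with $\varphi(u_i)=u_i^p$, and put $\partial_i=u_i\partial/\partial u_i$. Any $x\in\cO_K$ is uniquely a convergent sum $\sum\varphi(x_e)u^e$ over multi-indices with $0\leq e_i<p$, and $\partial_ix=\sum\varphi(e_ix_e+p\partial_ix_e)u^e$. So $\df x=0$ forces $x=\varphi(x_0)$ with $\df x_0=0$. By iteration the residue of $x$ lies in $k_\infty$. As $\df$ kills $W(k_\infty)$, successive approximation gives $x\in W(k_\infty)$.

\section{Differentials and Galois Cohomology of $C(1)$}\label{sec:coh}

\begin{lem}\label{lem:banach}
The supremum norm on cocycles makes $H^1(G,C(1))$ a Banach $K$-space.
\end{lem}
\begin{proof}
A generator of $\Z_p(1)$ defines a $G$-invariant norm on $C(1)$. Put $\|\partial x\|=\sup_\sigma|\sigma x-x|$. To see that the coboundaries are closed, it is enough to bound the distance from $x$ to $C(1)^G$ by a constant multiple of $\|\partial x\|$. If $C(1)^G\neq0$, then $C(1)\cong C$, and this is Ax's theorem.

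Suppose that $C(1)^G=0$ and that there is no such bound. Choose $x_m\neq0$ with $\|\partial x_m\|\leq\epsilon_m|x_m|$, where $\epsilon_m$ decreases to $0$ and $\lambda\epsilon_0<1$. The element $y=x_{m+1}/x_m$ of $C$ satisfies $|\sigma y-y|\leq\epsilon_m|y|$ for all $\sigma$. Hence $|y/a-1|\leq\lambda\epsilon_m$ for some $a\in K^\times$. Rescaling the $x_m$ one after another by elements of $K^\times$, we may assume that $|x_{m+1}/x_m-1|\leq\lambda\epsilon_m$ for all $m$. Then $(x_m)$ converges to a nonzero invariant, which is a contradiction.
\end{proof}

\begin{prop}\label{prop:delta}
There is a unique bounded $K$-linear map $\delta:\hOm_K\to H^1(G,C(1))$ such that $\delta(\dlog b)=\kappa(b)$ for all $b\in K^\times$.
\end{prop}
\begin{proof}
Let $J$ be the kernel of Fontaine's map $W(\cO_C^\flat)\to\cO_C$. The map $\varepsilon\mapsto[\varepsilon]-1$ identifies $C(1)$ with $(J/J^2)[1/p]$. For nonzero $b\in\cO_K$, let $b^\flat\in\cO_C^\flat$ be a compatible system of $p$-power roots. Then
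\[
\sigma[b^\flat]-[b^\flat]\equiv b\,c_b(\sigma)\pmod{J^2}.
\]
Since $[a^\flat]+[b^\flat]-[(a+b)^\flat]\in J$, the map $b\mapsto b\kappa(b)$, extended by $0\mapsto0$, is additive on $\cO_K$. It satisfies the Leibniz rule because $\kappa$ is a homomorphism. The same formula therefore defines a derivation on $K$, of norm at most $1$. By \ref{lem:banach} it factors through $\hOm_K$.
\end{proof}

To prove injectivity, we integrate a derivation to a map from a disc to $\Spa(K)$.

\begin{lem}\label{lem:disc}
Let $\omega=\sum a_i\dlog b_i$ be a nonzero element of $\Omega_K$. There are a complete algebraically closed extension $L/K$ and an isometric ring homomorphism $e:K\to R=L\langle s\rangle$ such that $e|_{K^\nabla}$ is the inclusion into $L$, and $\sum e(a_i)\dlog e(b_i)\neq0$ in $R\,\df s$.
\end{lem}
\begin{proof}
Fix a nonprincipal ultrafilter on $\mathbb N$. For a Banach $K$-space $M$, let $M^\natural$ be the space of bounded sequences in $M$, modulo those tending to $0$ along the ultrafilter. The field $K^\natural$ is spherically complete \cite{Dia}, and $M^\natural$ is a normed $K^\natural$-space containing $M$ isometrically. Applying $\df$ termwise gives a bounded derivation $\df^\natural:K^\natural\to\hOm_K^\natural$.

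By Ingleton's Hahn-Banach theorem, there is a bounded $K^\natural$-linear form $\mu$ on $\hOm_K^\natural$ with $\mu(\omega)\neq0$. We scale $\mu$ so that the derivation $D=\mu\circ\df^\natural$ of $K^\natural$ has norm at most $|p|^2$. Let $L$ be a completed algebraic closure of $K^\natural$, and put
\[
e(a)=\sum\nolimits_{m\geq0}D^m(a)\,s^m/m!.
\]
As $|D^m(a)/m!|\leq|p|^m|a|$, this is an isometric ring homomorphism. It is the inclusion on $K^\nabla$, since $D$ kills $K^\nabla$. The value of $\sum e(a_i)\dlog e(b_i)$ at $s=0$ is $\mu(\omega)\,\df s\neq 0$.
\end{proof}

\subsection{}\label{ss:pull}
Let $e$ be as in \ref{lem:disc}, and let $\mathbb D=\Spa(R)$. On the pro-\'etale site of $\mathbb D$ we have
\[
H^0(\mathbb D,\hO)=R,\qquad H^1(\mathbb D,\hO(1))=R\,\df s,
\]
and the Kummer class of a unit $u$ corresponds to $\dlog u$ (\cite[3.23, 3.24]{Sch13b}).

As $K'$ runs through the finite subextensions of $\oK/K$, the spaces $\Spa(R\otimes_{e,K}K')$ form a $G$-torsor $\widetilde{\mathbb D}\to\mathbb D$. The map $\oK\to\cO(\widetilde{\mathbb D})$ sends $\cO_{\oK}$ into $\cO^+$, so it extends to a $G$-equivariant map $C\to\hO(\widetilde{\mathbb D})$. For a finite-dimensional $C$-representation $W$ of $G$, the sheaf $W\otimes_C\hO$ on $\widetilde{\mathbb D}$ thus descends to an $\hO$-module $e^*W$ on $\mathbb D$. The functor $e^*$ is exact. On extension classes it induces an $e$-semilinear map
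\begin{equation}\label{eq:pull}
e^*:H^1(G,C(1))\longrightarrow R\,\df s,\qquad\kappa(b)\mapsto\dlog e(b).
\end{equation}

\begin{prop}\label{prop:inj}
The map $\delta$ is injective on $\Omega_K$.
\end{prop}
\begin{proof}
For $\omega\neq0$, take $e$ as in \ref{lem:disc}. Then $e^*\delta(\omega)\neq0$ by \eqref{eq:pull}.
\end{proof}

\section{Representations Attached to Graded Higgs Modules}

\subsection{}\label{ss:W}
Let $H=\bigoplus_jH_j$ be a finite-dimensional graded $K$-vector space, and let $\theta\in\bigoplus_j\Hom(H_j,H_{j-1})\otimes\Omega_K$. Let $\mathfrak a$ be the smallest subspace with $\theta\in\mathfrak a\otimes\Omega_K$. We call $(H,\theta)$ a \emph{graded Higgs module} if $\mathfrak a$ is commutative.

In this case, choose a commutative subspace $\mathfrak b\supseteq\mathfrak a$ of $\bigoplus_j\Hom(H_j,H_{j-1})$ and a cocycle $c:G\to\mathfrak b\otimes C(1)$ representing $(1\otimes\delta)(\theta)$. The formula
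\[
\sigma\star w=\exp(c(\sigma))\,\sigma(w)
\]
defines a semilinear action on $\bigoplus_jH_j\otimes C(-j)$ which preserves $\Fil_m=\bigoplus_{j\leq m}H_j\otimes C(-j)$. If $c'(\sigma)=c(\sigma)+\sigma b-b$ with $b\in\mathfrak b\otimes C(1)$, then $\exp(-b)$ carries the action defined by $c$ to that defined by $c'$. Every $c$ is cohomologous to a cocycle with values in $\mathfrak a\otimes C(1)$. We therefore get a filtered $C$-representation $W(H,\theta)$, independent of $\mathfrak b$ and $c$ up to an isomorphism which is the identity on the graded pieces. The class of the extension $\Fil_j/\Fil_{j-2}$ is
\begin{equation}\label{eq:class}
(1\otimes\delta)(\theta_j)\in\Hom(H_j,H_{j-1})\otimes_KH^1(G,C(1)).
\end{equation}

\begin{prop}\label{prop:W}
Let $(H,\theta)$ and $(H',\theta')$ be graded Higgs modules.
\begin{enumerate}[\rm (i)]
\item They are isomorphic if and only if $W(H,\theta)$ and $W(H',\theta')$ are isomorphic as filtered representations.
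\item The filtration of $W(H,\theta)$ splits equivariantly if and only if $W(H,\theta)$ is semisimple, if and only if $\theta=0$.
\item Suppose that $W(H,\theta)\cong V\otimes C$ for a $\Q_p$-representation $V$ on which $\Delta_K$ acts through a finite quotient. Then $\theta=0$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) As $C^G=K$, a filtered isomorphism induces $K$-linear isomorphisms $g_j:H_j\to H'_j$. They are compatible with the classes \eqref{eq:class}, so $g_{j-1}\theta_j=\theta'_jg_j$ by \ref{prop:inj}. The converse follows from \ref{ss:W}.

(ii) If $\theta=0$, the representation is a sum of Tate twists of $C$, hence semisimple. If it is semisimple, the filtration splits. If the filtration splits, the classes \eqref{eq:class} vanish, and $\theta=0$ by \ref{prop:inj}.

(iii) By \ref{ss:const} we may pass to a finite extension and assume that $\Delta_K$ acts trivially. Suppose that some $\theta_j$ has a nonzero matrix entry, and choose $e$ for this entry by \ref{lem:disc}. We trivialize Tate twists over $L$.

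The representation $V$ comes from $G_{K^\nabla}$, and $e|_{K^\nabla}$ factors through the algebraically closed field $L$. So $V$ defines a constant local system on $\mathbb D$, and $H^0(\mathbb D,e^*W(H,\theta))=V\otimes R$ has rank $\dim H$ over $R$. This module is filtered by the $H^0(\mathbb D,e^*\Fil_i)$, and its $i$-th graded piece embeds into $H_i\otimes_{K,e}R$. Comparing ranks, we see that all these embeddings have torsion cokernel.

The connecting map $H_j\otimes R\to H_{j-1}\otimes R\,\df s$ of $e^*(\Fil_j/\Fil_{j-2})$ vanishes on the image of the $j$-th embedding. Its target is torsion-free, so it is zero. But it is the image of \eqref{eq:class} under \eqref{eq:pull}, which is nonzero by the choice of $e$.
\end{proof}

\section{Kodaira-Spencer Field and Spreading Out}\label{sec:KS}

\subsection{}\label{ss:res}
The \'eh-topology on rigid spaces is generated by \'etale coverings, universal homeomorphisms, and the coverings $\mathrm{Bl}_Z(M)\sqcup Z\to M$. On a smooth space over $C$, the \'eh-cohomology of $\Omega^j$ is its usual cohomology \cite{Guo}. A \emph{resolution} of $X$ is an \'eh-hypercovering $Y_\bullet\to X$ whose terms are smooth and proper over $K$. It exists by resolution of singularities \cite{Tem}. If $X$ is smooth, one can take the constant one. We put
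\[
H_j=H^{n-j}(Y_\bullet,\Omega^j_{Y_\bullet/K}).
\]
Since $H_j\otimes C=H^{n-j}(X_{C,\textup{\'eh}},\Omega^j)$, this is independent of $Y_\bullet$ and functorial in $X$.

Cohomological descent and the primitive comparison theorem \cite[5.1]{Sch13a} give $V\otimes C=H^n(Y_{\bullet,C},\hO)$. Let $\eta$ be the projection from the pro-\'etale site to the \'etale site. Then $\Fil_j$ is the image of $H^n(Y_{\bullet,C},\tau_{\leq j}R\eta_*\hO)$. The identification \eqref{eq:gr} comes from the $\cO$-linear multiplicative isomorphisms $\Omega^j(-j)\cong R^j\eta_*\hO$ which send $\dlog u$ to the Kummer class of $u$ (\cite[3.23, 3.24]{Sch13b}).

Only the terms $Y_m$ with $m\leq N=n+2$ matter for us. From now on, the cohomology or the direct image of a simplicial object means that of the total complex of these terms.

\subsection{}\label{ss:KS}
Let $Y$ be smooth over $K$. It is covered by affinoids with algebra $A=K\langle T,Z_1,\dots,Z_r\rangle/(g_1,\dots,g_r)$, where $T$ is a tuple of variables and $\det(\partial g/\partial Z)$ is invertible in $A$. A bounded derivation from $K$ to a Banach $A$-module extends uniquely to a bounded derivation of $A$ killing $T$: apply it to coefficients, and solve for its values on the $Z_i$. So the targets of the universal bounded derivations of these algebras form a sheaf $\hOm_Y$, which sits in a locally split exact sequence, functorial in $Y$,
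\begin{equation}\label{eq:KS}
0\longrightarrow\cO_Y\widehat\otimes_K\hOm_K\longrightarrow\hOm_Y\longrightarrow\Omega^1_{Y/K}\longrightarrow0.
\end{equation}
Tensor it with $\Omega^{j-1}_{Y/K}$ and pull back along the comultiplication $\Omega^j_{Y/K}\to\Omega^1_{Y/K}\otimes\Omega^{j-1}_{Y/K}$. This gives an extension of $\Omega^j_{Y/K}$ by $\Omega^{j-1}_{Y/K}\widehat\otimes\hOm_K$. On a resolution of $X$, its connecting map is by definition
\[
\theta_j:H_j\longrightarrow H^{n-j+1}(Y_\bullet,\Omega^{j-1}\widehat\otimes_K\hOm_K)=H_{j-1}\otimes_K\hOm_K.
\]
The last equality holds because the \v Cech complexes of $\Omega^{j-1}$ have finite-dimensional cohomology, hence are strict complexes of Banach spaces. The field $\theta$ is independent of $Y_\bullet$ and functorial in $X$. For smooth $X$, it is the contraction with the class of \eqref{eq:KS} in $H^1(X,T_{X/K})\otimes\hOm_K$.

The next statement and its method are due to Conrad and Gabber. The published form \cite[13.16]{BMS} is over $C$ and does not keep track of the action of $G$, so we give a proof.

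\begin{prop}\label{prop:spread}
Let $X$ be a proper rigid space over $K$. There are an affinoid $\Q_p$-algebra $A$, a continuous injection $A\to K$, and a proper morphism $\cX\to\Spa(A)$ whose base change to $K$ is $X$.
\end{prop}
\begin{proof}
(1) Let $\mathfrak X$ be a flat proper formal model of $X$. Its special fibre descends to a flat proper scheme $\cX_0$ over a smooth $\mathbb F_p$-algebra $A_0\subseteq k$. For $i\leq2$, the functors $M\mapsto\Ext^i(L_{\cX_0/A_0},\cO_{\cX_0}\otimes_{A_0}M)$ are computed by one perfect complex of $A_0$-modules; to see this, approximate the cotangent complex by a perfect complex. After localizing $A_0$, they are therefore of the form $T^i\otimes_{A_0}M$ with $T^i$ finite free. By \cite[III.2]{Ill}, $T^2$ carries the obstructions to flat liftings and $T^1$ classifies these liftings.

Let $\Lambda$ be the $p$-adic completion of a smooth $\Z_p$-algebra lifting $A_0$. Since $\cO_K$ is henselian, $A_0\to k$ lifts to $\Lambda\to\cO_K$. By finite presentation, there is a nonunit $\varpi\in\cO_K$ dividing $p$ such that $\mathfrak X\otimes\cO_K/\varpi\cong\cX_0\otimes_{A_0}\cO_K/\varpi$.

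(2) Let $r$ be the rank of $T^1$, and put $P=\Lambda[[z_1,\dots,z_r]]$, $I=(p,z_1,\dots,z_r)$ and $J_1=(p)+I^2$. Over $P/J_1=A_0\oplus(T^1)^\vee$, let $\cX_1$ be the lifting of $\cX_0$ with class $\mathrm{id}\in T^1\otimes(T^1)^\vee$.

Suppose that $\cX_m$ over $P/J_m$ is given. The obstruction $o_m$ to lifting it to $P/IJ_m$ lies in $T^2\otimes J_m/IJ_m$. Let $J_{m+1}/IJ_m$ be generated by the coordinates of $o_m$. Then $J_{m+1}$ is the smallest ideal between $IJ_m$ and $J_m$ modulo which $\cX_m$ lifts. We choose a lifting $\cX_{m+1}$ over $P/J_{m+1}$.

We claim that $J_m=J_{m+1}+I^{m-1}J_1$. This is clear for $m=1$. If it holds for $m-1$, then the right side lies between $IJ_{m-1}$ and $J_m$, and $\cX_{m-1}$ lifts modulo it. So it equals $J_m$ by minimality. It follows that $J_m+I^m=J_{m+1}+I^m$. Hence $\widehat R=\varprojlim P/(J_m+I^m)$ is a quotient of $P$ with $\widehat R/I^m=P/(J_m+I^m)$, and the $\cX_m$ define a flat proper $I$-adic formal scheme over $\widehat R$.

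(3) We construct compatible $\Lambda$-algebra maps $u_m:P/J_m\to\cO_K/\varpi^m$ sending $I$ into $(\varpi)$, together with compatible isomorphisms $u_m^*\cX_m\cong\mathfrak X\otimes\cO_K/\varpi^m$. Let $u_1$ send the $z_i$ to $0$.

Given $u_m$, lift it to $u:P\to\cO_K/\varpi^{m+1}$, and put $M=\varpi^m\cO_K/\varpi^{m+1}\cO_K$. Then $u(J_m)\subseteq M$ and $u(IJ_m)=0$. The image of $o_m$ in $T^2\otimes M$ is the obstruction to lifting $\mathfrak X\otimes\cO_K/\varpi^m$, which vanishes. Thus $u(J_{m+1})=0$. The liftings $u^*\cX_{m+1}$ and $\mathfrak X\otimes\cO_K/\varpi^{m+1}$ differ by an element $(\mu_i)$ of $T^1\otimes M=M^r$. Adding $\mu_i$ to $u(z_i)$ does not change $u$ on $J_1$. By the choice of $\cX_1$, it changes $u^*\cX_{m+1}$ by $(\mu_i)$. This gives $u_{m+1}$.

(4) We obtain a map $\widehat R\to\cO_K$ along which the formal scheme of (2) pulls back to $\mathfrak X$. Choose $q$ with $\varpi^q\in p\cO_K$. The map extends to the $p$-adic completion $R'$ of $\widehat R[w_1,\dots,w_r]/(z_i^q-pw_i)_i$. The ring $R'$ is topologically of finite type over $\Z_p$, and its $I$-adic and $p$-adic topologies agree. Let $A$ be the quotient of $R'[1/p]$ by the kernel of $R'[1/p]\to K$. We pull the formal scheme back to $R'$, take its generic fibre, and restrict to $\Spa(A)$.
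\end{proof}

\subsection{}\label{ss:family}
Take $\cX\to\Spa(A)$ as in \ref{prop:spread}. By successive blow-ups \cite{Tem}, construct an \'eh-hypercovering $\cY_\bullet\to\cX$ whose terms are proper over $\cX$ and smooth over $\Q_p$. In characteristic $0$, a proper morphism from a smooth rigid space to a reduced one is smooth over a dense Zariski open subset (\cite[2.29]{BH}). Since $A\to K$ is injective, the point $x:\Spa(K)\to\Spa(A)$ lies in every such subset. The base change of a blow-up covering is refined by a blow-up covering. Hence the fibre $Y_\bullet$ of $\cY_\bullet$ at $x$ is a resolution of $X$.

For the same reason, $x$ factors through a connected affinoid open subspace $S$ with the following properties:
\begin{enumerate}[\rm (i)]
\item $S$ is \'etale over the unit torus over $\Q_p$, with coordinates $T_1,\dots,T_d$.
\item The restrictions $f_m:\cY_m\to S$ are smooth for $m\leq N$.
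\item All the sheaves $R^if_{m*}\Omega^j_{\cY_m/S}$ for $m\leq N$, and $R^if_*\Omega^j_{\cY_\bullet/S}$, are locally free.
\end{enumerate}
Put $\cH_j=R^{n-j}f_*\Omega^j_{\cY_\bullet/S}$. By (iii) and base change, $x^*\cH_j=H_j$. Applying the construction of \ref{ss:KS} to
\begin{equation}\label{eq:KSrel}
0\longrightarrow f^*\Omega^1_S\longrightarrow\Omega^1_{\cY_\bullet}\longrightarrow\Omega^1_{\cY_\bullet/S}\longrightarrow0
\end{equation}
gives the graded Gauss-Manin connection \cite{KO},
\[
\theta_S=\sum\nolimits_aN_a\otimes\dlog T_a,\qquad N_a:\cH_j\to\cH_{j-1}.
\]
The $N_a$ commute, by integrability.

The composite $\cO_{\cY_\bullet}\to\cO_{Y_\bullet}\to\hOm_{Y_\bullet}$ is a bounded derivation. It exhibits \eqref{eq:KS} as the pushout of the restriction of \eqref{eq:KSrel} along $x^*\Omega^1_S\to\hOm_K$. With $b_a=x^*T_a\in\cO_K^\times$, we get
\begin{equation}\label{eq:theta}
\theta=\sum\nolimits_aN_a(x)\otimes\dlog b_a.
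\end{equation}
In particular, $\theta$ has coefficients in $\Omega_K$, and $(H,\theta)$ is a graded Higgs module, where $H=\bigoplus_jH_j$.

\section{Hodge-Tate Filtration for Proper Rigid Spaces}

\subsection{}\label{ss:scholze}
We keep the notation of \ref{ss:family}, and first recall what we need from \cite{Sch13a}. On a smooth rigid space over $\Q_p$, the sheaf $\OC=\gr^0\cO\mathbb B_{\mathrm{dR}}$ has an $\hO$-linear derivation $\Theta:\OC\to\OC\otimes\Omega^1(-1)$. Suppose that coordinates $T_a$ are given, and adjoin all $p$-power roots of unity and of the $T_a$. Let $v_a\in\OC(1)$ be the class of $\log([T_a^\flat]/T_a)$. After trivializing the twist, $\OC$ is the polynomial $\hO$-algebra on the $v_a$ (\cite[6.15]{Sch13a}), and
\begin{equation}\label{eq:v}
\Theta(v_a)=-\dlog T_a,\qquad\sigma(v_a)=v_a+c_{T_a}(\sigma).
\end{equation}

Let $f:\cY\to S$ be smooth and proper, and let $\mathscr K^\bullet=\OC_\cY\otimes\Omega^\bullet_{\cY/S}(-\bullet)$ be the complex defined by $\Theta$. There are maps of complexes, functorial in $\cY$,
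\begin{equation}\label{eq:maps}
f^{-1}\OC_S\longrightarrow\mathscr K^\bullet\longleftarrow\bigoplus\nolimits_jf^{-1}\OC_S\otimes_{f^{-1}\cO_S}\Omega^j_{\cY/S}(-j)[-j].
\end{equation}
The sheaves $R^if_*\Z_p$ are lisse (\cite[10.5.1]{SW}), and their stalks are the cohomology groups of the geometric fibres (\cite[2.6.1]{Hub}). The maps \eqref{eq:maps} induce isomorphisms
\begin{equation}\label{eq:comp}
\OC_S\otimes^LRf_*\Z_p\xrightarrow{\ \sim\ }Rf_*\mathscr K^\bullet\xleftarrow{\ \sim\ }\bigoplus\nolimits_j\OC_S\otimes^L_{\cO_S}Rf_*\Omega^j_{\cY/S}(-j)[-j].
\end{equation}
The first follows from the relative Poincar\'e lemma and the relative primitive comparison theorem (\cite[8.5, 8.8(i)]{Sch13a}). The second follows from \cite[8.6]{Sch13a}.

\begin{prop}\label{prop:rel}
Let $\mathbb V=(R^nf_*\Z_p)[1/p]$ for the family $f:\cY_\bullet\to S$ of {\rm\ref{ss:family}}. The maps \eqref{eq:maps} induce an isomorphism
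\begin{equation}\label{eq:rel}
\bigoplus\nolimits_j\OC_S\otimes_{\cO_S}\cH_j(-j)\xrightarrow{\ \sim\ }\OC_S\otimes_{\Q_p}\mathbb V
\end{equation}
which carries $\Theta\otimes1+1\otimes\theta_S$ to $\Theta\otimes1$.
\end{prop}
\begin{proof}
The isomorphisms \eqref{eq:comp} hold for each $\cY_m$ with $m\leq N$, hence for the total complexes. By \ref{ss:family}(iii), taking cohomology gives \eqref{eq:rel}.

For the compatibility we argue as Katz and Oda do. Consider the maps of complexes
\[
f^{-1}\bigl(\OC_S\otimes\Omega_S^\bullet(-\bullet)\bigr)\longrightarrow\OC_{\cY_\bullet}\otimes\Omega^\bullet_{\cY_\bullet}(-\bullet)\longleftarrow f^{-1}\OC_S\otimes_{f^{-1}\cO_S}\Omega^\bullet_{\cY_\bullet}(-\bullet),
\]
where each differential is $g\otimes\omega\mapsto\Theta(g)\wedge\omega$. Give the three complexes the decreasing filtration by the number of factors from $\Omega^1_S$. On $\gr^0$ we find \eqref{eq:maps}, and on $\gr^1$ we find \eqref{eq:maps} tensored with $\Omega^1_S(-1)[-1]$. So \eqref{eq:rel} commutes with the connecting maps $R^nf_*\gr^0\to R^{n+1}f_*\gr^1$.

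For the left complex, this connecting map is $\Theta\otimes1$ on $\OC_S\otimes\mathbb V$. For the right one, represent a section $h$ of $\cH_j$ by a \v Cech cocycle, and lift it to a cochain $\tilde h$ with values in $\Omega^j_{\cY_\bullet}$. The total differential of $g\otimes\tilde h$ is $\Theta(g)\wedge\tilde h+g\otimes\partial\tilde h$, and $\partial\tilde h$ represents $\theta_S(h)$.
\end{proof}

\subsection{}\label{ss:proofA}
We prove theorem \ref{thm:A}. Let $\widetilde S\to S$ be a universal pro-finite \'etale cover, with group $\Pi$, and let $B=\hO(\widetilde S)$. Choose a lift $\tilde x:\Spa(C)\to\widetilde S$ of $x$. It defines a homomorphism $G\to\Pi$ for which $B\to C$ is equivariant, and it identifies $\mathbb V(\widetilde S)$ with $V$.

(1) \emph{The Galois action.} Evaluate \eqref{eq:rel} on $\widetilde S$. The kernel of $\Theta\otimes1$ is $B\otimes V$. By \eqref{eq:v}, the kernel of $\Theta\otimes1+1\otimes\theta_S$ consists of the elements
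\[
\exp\Bigl(\sum\nolimits_av_aN_a\Bigr)w,\qquad w\in\bigoplus\nolimits_jB\otimes\cH_j(S)(-j).
\]
Again by \eqref{eq:v}, an element $\sigma\in\Pi$ acts on the parameter $w$ by $w\mapsto\exp(\sum_ac_{T_a}(\sigma)N_a)\sigma(w)$. Base change along $B\to C$ gives an isomorphism $\Phi$ satisfying \eqref{eq:action} for the cocycle
\begin{equation}\label{eq:cocycle}
c(\sigma)=\sum\nolimits_aN_a(x)\otimes c_{b_a}(\sigma).
\end{equation}
By \eqref{eq:theta}, this cocycle represents $(1\otimes\delta)(\theta)$. Note that $\Phi$ is the reduction of \eqref{eq:rel} along the map $\OC_S(\widetilde S)\to C$ which extends $B\to C$ and kills the $v_a$.

(2) \emph{The filtration.} Pull back $\OC_{\cY_\bullet}$, as an $\hO$-algebra, along $Y_{\bullet,C}\to\cY_\bullet\times_S\widetilde S$. Let $\OC'$ be the quotient of this pullback by the ideal generated by the $v_a$. Locally, complete the $T_a$ to coordinates $T_a,T'_i$ on $\cY_m$. Then $\OC'$ is locally the polynomial $\hO$-algebra on the corresponding elements $v'_i$. So the differential graded algebra $\OC'\otimes\Omega^\bullet_{Y_{\bullet,C}}(-\bullet)$ is a resolution of $\hO$. The inclusion of the forms $1\otimes\omega$ defines a morphism
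\[
\gamma:\bigoplus\nolimits_j\Omega^j_{Y_{\bullet,C}}(-j)[-j]\longrightarrow R\eta_*\hO.
\]
On cohomology sheaves, $\gamma$ is $\cO$-linear and multiplicative. It sends $\dlog T'_i=\Theta(-v'_i)$ to the class of $\sigma\mapsto\sigma(v'_i)-v'_i$, which is the Kummer class of $T'_i$. Hence it induces the isomorphisms recalled in \ref{ss:res}. Thus $\gamma$ is an isomorphism which identifies the sum of the terms with $j\leq m$ with $\tau_{\leq m}R\eta_*\hO$.

The two maps into the resolution, from $\hO$ and from the forms, are compatible with the restrictions of \eqref{eq:maps} modulo the $v_a$. Therefore $H^n(\gamma)=\Phi$. This shows that $\Phi$ is a filtered isomorphism inducing \eqref{eq:gr}.

(3) We have identified $V\otimes C$ with $W(H,\theta)$. By \ref{ss:W}, we may replace \eqref{eq:cocycle} by any cocycle as in the theorem. The last assertion of the theorem is \ref{prop:W}(i). \qed

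\section{Fontaine's Isomorphism in All Degrees}

\subsection{}
In this section $K$ is discretely valued. We use the following facts from \cite[3.8, 4.4, 4.5]{He21}. We have $C(r)^G=0$ for $r\neq0$. The $G$-module $C\widehat\otimes\hOm_K$ is a space of null families in $C$, with termwise action, and its space of invariants is $\hOm_K$. The connecting map $\hOm_K\to H^1(G,C(1))$ of $E$ is bijective. Finally, for $b\in\cO_K^\times$, the element $y_b=(\dlog b^{1/p^m})_m$ of $E$ satisfies by construction
\begin{equation}\label{eq:y}
\nu(y_b)=\dlog b,\qquad\sigma(y_b)=y_b+\iota(c_b(\sigma)).
\end{equation}
Following Hyodo \cite{Hyo89}, we form the $C$-algebra $\mathscr C=\varinjlim_m\Sym^m_C(E(-1))$, where the transition maps are the injections induced by $\iota$.

\begin{lem}\label{lem:inv}
We have $\mathscr C^G=K$, and $\mathscr C(r)^G=0$ for $r\neq0$.
\end{lem}
\begin{proof}
Let $z\neq0$ be an invariant of $\mathscr C(r)$, and let $m$ be minimal with $z\in(\Sym^mE)(r-m)$. There is a smallest subspace of $E$ over which this tensor is defined. It is finite-dimensional and $G$-stable. Let $E'$ be its sum with $C(1)$. Finitely many coordinates embed $\nu(E')$ equivariantly into a power of $C$. So $\nu(E')=C\otimes_KU$ for a subspace $U\subseteq\hOm_K$.

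The image $\bar z$ of $z$ in $\Sym^mU\otimes C(r-m)$ is a nonzero invariant. Hence $r=m$ and $\bar z\in\Sym^mU$. Suppose that $m>0$. As $\bar z$ lifts to an invariant, it is killed by the connecting map
\[
\Sym^mU\longrightarrow\Sym^{m-1}U\otimes U\longrightarrow\Sym^{m-1}U\otimes H^1(G,C(1)),
\]
where the first arrow is polarization. Both arrows are injective, a contradiction. So $m=r=0$ and $z\in K$.
\end{proof}

\subsection{}\label{ss:proofD}
We prove theorem \ref{thm:D}. Let $\Phi$ be the isomorphism attached to the cocycle \eqref{eq:cocycle}. Regarding $y_{b_a}$ as an element of $\mathscr C(1)$, put
\[
\Psi=\Phi\circ\exp\Bigl(-\sum\nolimits_ay_{b_a}N_a(x)\Bigr):\bigoplus\nolimits_iH_i\otimes_K\mathscr C(-i)\xrightarrow{\ \sim\ }V\otimes_{\Q_p}\mathscr C.
\]
By \eqref{eq:action} and \eqref{eq:y}, $\Psi$ is equivariant when $G$ acts trivially on the $H_i$. Twist by $j$ and take invariants. By \ref{lem:inv} we get an isomorphism $\rho_j:H_j\to(V\otimes\mathscr C(j))^G$. On $H_j$ the exponential has degree at most $j$ in the $y_{b_a}$, so the target equals $(V\otimes\Sym^jE)^G$.

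For a retraction $\pi$, we have
\[
(1\otimes\Sym^j\pi)\rho_j(h)=\Phi\Bigl(\exp\Bigl(-\sum\nolimits_a\pi(y_{b_a})N_a(x)\Bigr)h\Bigr).
\]
This element lies in $\Fil_j(j)$ and lifts $h$. That property determines $\rho_j^{-1}$, whence uniqueness. Finally, $\rho_1(h)=\Phi(h)-\sum_a\Phi(N_a(x)h)\,y_{b_a}$, where $\Phi(h)\in V\otimes C(1)$. Applying $-1\otimes\nu$ gives $\theta_1(h)$ by \eqref{eq:theta} and \eqref{eq:y}, with $H_0$ viewed inside $V\otimes C$. \qed

\section{Descent to the Field of Constants}

\subsection{}\label{ss:alg}
Let $X$ be a proper $K$-scheme, with an algebraic resolution $Y_\bullet$. Let $\overline\Q$ be the algebraic closure of $\Q$ in $\oK$, and embed it into $\mathbb C$. The schemes $X_{\oK}$ and $Y_{m,\oK}$ for $m\leq N$, with the maps between them, descend to a subfield $F\subseteq\oK$ finitely generated over $\overline\Q$. They extend to families $f:\cX\to S$ and $\cY_m\to S$ over a smooth connected $\overline\Q$-variety $S$ with function field $F$.

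After shrinking $S$, we may assume the following. The map $f$ is proper, and it is smooth or projective if $X$ is. The $\cY_m$ are smooth over $S$ and form a truncated proper hypercovering of $\cX$. The sheaf $\mathbb V_\Z=R^nf_*\Z$ on $S(\mathbb C)$ is a local system, and modulo torsion it underlies an admissible graded-polarized variation of mixed Hodge structures \cite{SZ,Sai}. Its graded Gauss-Manin connection $\theta_S$ is computed from $\cY_\bullet$, so it is defined over $\overline\Q$.

We then replace $S$ by a connected finite \'etale cover, and $F$ by the corresponding extension in $\oK$. In this way we may assume that the monodromy group of $\mathbb V_\Z$ is torsion-free, and that the period map has the form $S(\mathbb C)\to\Gamma\backslash M$, with $M$ the period domain and $\Gamma$ a torsion-free arithmetic group.

Let $U\subseteq\Omega^1_{F/\overline\Q}$ be the $F$-span of the matrix entries of $\theta_S$. By GAGA and the argument for \eqref{eq:theta}, the field $\theta$ of $X$ is the image of $\theta_S$ under $\Omega^1_{F/\overline\Q}\to\oK\otimes_K\hOm_K$. So $\theta=0$ if and only if this map kills $U$.

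\begin{lem}\label{lem:exact}
The space $U$ has a basis of the form $\df g_1,\dots,\df g_r$ with $g_i\in F$.
\end{lem}
\begin{proof}
By \cite[1.1]{BBT}, the period map of an admissible variation of graded-polarized integral mixed Hodge structures factors as a dominant algebraic map $q:S_{\mathbb C}\to Z$ followed by a closed immersion $Z^{\mathrm{an}}\to\Gamma\backslash M$. The map $M\to\Gamma\backslash M$ is a local isomorphism, and the differential of the period map is $\theta_S$. Hence $\theta_S$ and $\df q$ have the same kernel on each tangent space of $S_{\mathbb C}$.

Taking annihilators at the generic point, we see that $U\otimes_F\mathbb C(S)$ has basis $\df g_1,\dots,\df g_r$, where $(g_i)$ is a transcendence basis of $\mathbb C(Z)$. The $g_i$ are rational functions on $S\times\Spec(\Lambda)$ for some finitely generated $\overline\Q$-algebra $\Lambda\subseteq\mathbb C$. The conditions that their differentials along $S$ lie in the span of $U$ and be independent persist at a general $\overline\Q$-point of $\Spec(\Lambda)$. We specialize at such a point.
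\end{proof}

\subsection{}\label{ss:proofB}
We prove theorem \ref{thm:B}. The assertions on rigid spaces follow from \ref{thm:A} and \ref{prop:W}(ii), (iii). Condition (e) implies that $\Delta_{K'}$ acts trivially on $V$, hence (d). It remains to show that (c) implies (e) for a proper scheme $X$.

Assume that $\theta=0$, and take $g_1,\dots,g_r$ as in \ref{lem:exact}. By \ref{ss:alg} and \ref{ss:const}, the $g_i$ lie in $\overline{K^\nabla}$. So does the algebraic closure $F_0$ of $\overline\Q(g_1,\dots,g_r)$ in $\oK$. Shrink $S$ so that $g=(g_i):S\to\mathbb A^r$ is a smooth morphism and $\theta_S$ has coefficients in $g^*\Omega^1_{\mathbb A^r}$.

The inclusion $F\subseteq\oK$ is a point $b\in S(\oK)$ with $\cX_b=X_{\oK}$, and $g(b)$ lies in $\mathbb A^r(F_0)$. Let $P$ be the connected component containing $b$ of the fibre of $g$ over this $F_0$-point. It is a smooth connected $F_0$-variety on which $\theta_S$ vanishes.

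Embed $F_0$ into $\mathbb C$ over $\overline\Q$. On $P(\mathbb C)$ the Hodge filtration is horizontal. So the monodromy of $P(\mathbb C)$ acts by automorphisms of the graded-polarized integral mixed Hodge structure at a base point. These automorphisms form a finite group. Indeed, on $\gr^W$ they preserve a lattice and a positive definite Hermitian form. An automorphism which is trivial on $\gr^W$ is trivial modulo torsion, by strictness, and only finitely many automorphisms are trivial modulo torsion. Since the monodromy group of $\mathbb V_\Z$ is torsion-free, $\mathbb V_\Z$ is constant on $P(\mathbb C)$. By comparison with \'etale cohomology, $R^nf_*\Z_\ell$ is constant on $P$ for every $\ell$.

Choose $b_0\in P(F_0)$. The variety $P$, the family over it and the point $b_0$ descend to a finitely generated subfield $F_1\subseteq F_0$ over which $F_0$ is algebraic. Let $P_1$ be the resulting model of $P$. Choose a finite extension $K'/K$ containing $F_1$, over which $b$ and the isomorphism $\cX_b\cong X_{\oK}$ are defined. Then $F_1\subseteq K'^\nabla$.

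The sheaf $R^nf_*\Z_\ell$ is geometrically constant on the geometrically connected variety $P_1$, so it is pulled back from $\Spec(F_1)$. Its stalks at the $K'$-points $b$ and $b_0$ are therefore isomorphic $G_{K'}$-modules. Thus $X_0=\cX_{b_0}\otimes_{F_1}K'^\nabla$ satisfies (e). It is smooth or projective if $X$ is. \qed

\subsection{}\label{ss:proofC}
We prove corollary \ref{cor:C}. By \ref{thm:B}, the filtration splits if and only if $\theta=0$. This condition and the condition of being defined over $\overline{K^\nabla}$ are both invariant under finite extensions of $K$ and under isogenies. So we may assume that $X$ is given by a $K$-point $x$ of the moduli scheme $\mathcal A$ over $\Q$ of principally polarized abelian varieties with level $3$ structure.

The Kodaira-Spencer map of the universal family is injective on each tangent space of $\mathcal A$ (\cite[III.9]{FC}). So its matrix entries span $x^*\Omega^1_{\mathcal A/\Q}$. Hence $\theta=0$ if and only if $\df$ kills the residue field of $\mathcal A$ at $x$, that is, if and only if $x\in\mathcal A(K^\nabla)$. If this holds, $X$ descends to $K^\nabla$. Conversely, if $X_{\oK}$ is defined over $\overline{K^\nabla}$, then condition (e) of \ref{thm:B} holds.

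For the last assertion, if $K=K^\nabla$ then $\Omega_K=0$, so $\theta$ always vanishes. Otherwise, an elliptic curve with $j$-invariant in $K\setminus K^\nabla$ has no Hodge-Tate decomposition. \qed

\end{document}
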